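\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sO}{\mathsf O}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\eC}{\mathscr C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bo}{{\scriptscriptstyle\Box}}
\newcommand{\bx}{{\scriptscriptstyle\boxtimes}}
\newcommand{\one}{\mathbf 1}
\newcommand{\xto}[1]{\xrightarrow{\;#1\;}}

\title{Pasting pseudofunctors by coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

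\begin{document}

\begin{abstract}
We give a short proof of Nayak's theorem that pseudofunctors on two
subcategories, related by base-change and fundamental isomorphisms, can be
pasted even when maps have no compactification. We show that between any two
factorizations of a map there is exactly one isomorphism built from the input
data. The proof is an induction that removes one factor at a time by means of a
graph map. The existence of the pasted pseudofunctor, its universal property and
its compatibility with flat base change then follow formally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper gives a short proof of the pasting theorem of Nayak
\cite[Theorem 2.2.4]{Na}, with its hypotheses and conclusion unchanged.

The theorem comes from Grothendieck duality. There one has the right adjoint
$p^\times$ of $\mathbf Rp_*$ for a proper map $p$ and the restriction $i^*$ for
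an open immersion $i$, and one wants a single pseudofunctor $(-)^!$ extending
both. For noetherian schemes, Nagata's theorem writes each separated map of
finite type as $pi$, and Deligne's gluing theorem \cite[\S3]{De} applies. Ayoub
\cite[Th\'eor\`eme 1.3.1]{Ay} and Zheng \cite{Zh} proved variants and extensions
of Deligne's theorem, again assuming factorizations of a prescribed shape.
Nayak's theorem makes no such assumption. It produces a pseudofunctor on all
composites, of any length, of maps from the two classes. This is how $(-)^!$ is
constructed for formal schemes in \cite[\S7]{Na}; see also \cite{Sa}.

The only earlier proof known to us is the original one, in
\cite[\S\S3--6]{Na}. It defines an isomorphism between any two factorizations of
a map, using rectangular and staircase-shaped arrays of fibered squares. It then
shows, by separate arguments, that this isomorphism satisfies a cocycle
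condition, is independent of the arrays, recovers each kind of input isomorphism,
and is compatible with concatenation.

We replace all of these statements by one (Theorem \ref{thm:coh}):

\smallskip
\emph{Between two factorizations of the same map there is exactly one isomorphism
that can be composed from the input isomorphisms and their inverses.}
\smallskip

\noindent This is easier to prove, because it can be tested on one input
isomorphism at a time, and because it allows an induction on the map being
factored. The proof needs two lemmas, \ref{lem:bc} and \ref{lem:abs}, each of
which involves only a bounded number of fibered squares.

Several ingredients are Nayak's: the labeling of maps, the use of a diagonal to
compare factorizations, the isomorphism $\theta$ of \S\ref{sec:abs} (which occurs
in \cite[\S1.2]{Na}), and the elementary verifications in Lemma \ref{lem:bc}
(compare \cite[\S3.2, \S4.3]{Na}). We prove everything that we use. The form of
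our statement is that of Mac Lane's coherence theorem \cite{ML}. Paths modulo
elementary moves are used for gluing in \cite{Zh}, and Reich \cite{Re} has a
coherence theorem for direct and inverse images. What is new here is the
reduction of Nayak's theorem to the statement above, and the argument of
\S\ref{sec:P}--\S\ref{sec:ind} that proves it.

\subsection{Removing one factor at a time}
Here is the argument for a map $f$ that happens to factor as
$X\xto{i}Z\xto{p}Y$, with $i$ open and $p$ proper. Let $\sigma$ be any other
factorization of $f$ into open and proper maps, and let $\sigma^\bx$ be the
corresponding composite of functors. Let $\bar\sigma$ be the base change of
$\sigma$ along $p$, let $p_X\colon X\times_YZ\to X$ be the projection, and let
$\gamma\colon X\to X\times_YZ$ be the graph of $i$. Since $p_X\gamma=1_X$, base
change gives
\[
\sigma^\bx\;\cong\;\gamma^\times p_X^\times\sigma^\bx
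\;\cong\;(\gamma^\times\bar\sigma^\bx)\,p^\times .
\]
The term in parentheses comes from a factorization of $i$. Thus a question about
factorizations of $pi$ has become one about factorizations of $i$. The same step,
applied to $i$, leads to factorizations of $1_X$. In a factorization of $1_X$
every initial segment composes to a proper map, and we can collapse the
factorization from left to right. It remains to see that these operations respect
the input isomorphisms, and this is what the two lemmas say.

The results are stated in \S\ref{sec:results} and proved in
\S\ref{sec:I}--\S\ref{sec:III}. In \S\ref{sec:comp} we relate them to the
intermediate results of \cite{Na}.

\subsection{Conventions}
\begin{enumerate}
\item Pseudofunctors are contravariant and normalized. Thus $(-)^\#$ consists of
categories $X^\#$, functors $f^\#\colon Y^\#\to X^\#$ for $f\colon X\to Y$, and
associative isomorphisms $C^\#_{f,g}\colon f^\#g^\#\to(gf)^\#$, where $1^\#$,
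$C^\#_{1,f}$ and $C^\#_{f,1}$ are identities. Two strings of maps with the same
composite are then related by a unique isomorphism built from $C^\#$. We call it
a \emph{comparison} and write it as $\simeq$.
\item A natural transformation keeps its name when it is composed with functors
on either side. Transformations acting on disjoint parts of a string of functors
commute; we call this \emph{interchange}.
\item A morphism $\epsilon\colon(-)^\#\to(-)^!$ consists of functors
$S_X\colon X^\#\to X^!$ and natural transformations
$\epsilon_f\colon S_Xf^\#\to f^!S_Y$, not necessarily invertible, such that
$\epsilon_1$ is the identity and
$\epsilon_{gf}\circ C^\#_{f,g}=C^!_{f,g}\circ\epsilon_g\circ\epsilon_f$. It is an
isomorphism exactly when all $S_X$ and all $\epsilon_f$ are isomorphisms.
\end{enumerate}

\section{The abstract pasting results}\label{sec:results}

\subsection{The input data}
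The following are the conditions of \cite[\S2.1]{Na}. Throughout, $p,q,r,s,t$
denote maps in $\sP$ and $i,j,k$ denote maps in $\sO$.

\medskip\noindent\textbf{[A]} We have a category $\sC$ with subcategories $\sP$
and $\sO$, each containing all isomorphisms. The base change of a map in $\sP$
(resp.\ $\sO$) along any map exists and lies in $\sP$ (resp.\ $\sO$). If $g$ lies
in $\sP$ or $\sO$ and $gf\in\sP$, then $f\in\sP$.

\medskip\noindent\textbf{[B]} We have pseudofunctors $(-)^\times$ on $\sP$ and
$(-)^\bo$ on $\sO$, which assign the same category $\cD_X$ to each object $X$.

\medskip\noindent\textbf{[C]} Each cartesian square
\begin{equation}\label{eq:sq}
\fs:\qquad
\begin{CD}
U @>j>> X\\ @VqVV @VVpV\\ V @>i>> Y
\end{CD}
\end{equation}
carries an isomorphism $\beta_\fs\colon j^\bo p^\times\to q^\times i^\bo$. These
are transitive. That is, if $\fc$ is the composite of $\fs$ with another such
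square $\fr$, then
\begin{enumerate}
\item $\beta_\fc\circ C^\bo=C^\bo\circ\beta_\fr\circ\beta_\fs$ when $\fr$ is
attached to the left of $\fs$;
\item $\beta_\fc\circ C^\times=C^\times\circ\beta_\fs\circ\beta_\fr$ when $\fr$
is attached on top of $\fs$.
\end{enumerate}

\medskip\noindent\textbf{[D]} Each factorization $X\xto{s}Y\xto{i}X$ of $1_X$
carries a \emph{fundamental} isomorphism
$\phi_{s,i}\colon s^\times i^\bo\to\one$, subject to two conditions.

(i) Consider cartesian squares as follows, with $is=1_X$ and $i's'=1_{X'}$.
\begin{equation}\label{eq:D1}
\begin{CD}
X' @>s'>> Y' @>i'>> X'\\ @VhVV @Vh'VV @VVhV\\ X @>s>> Y @>i>> X
\end{CD}
\end{equation}
If $h\in\sP$, then $\phi_{s',i'}$ induces the composite (a) below, and if
$h\in\sO$, it induces the composite (b):
\begin{align*}
\text{(a)}\quad&s'^{\times}i'^{\bo}h^\times\xto{\beta}s'^{\times}h'^{\times}i^\bo
\simeq h^\times s^\times i^\bo\xto{\phi_{s,i}}h^\times,\\
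\text{(b)}\quad&s'^{\times}i'^{\bo}h^\bo\simeq s'^{\times}h'^{\bo}i^\bo
\xto{\beta^{-1}}h^\bo s^\times i^\bo\xto{\phi_{s,i}}h^\bo .
\end{align*}

(ii) Consider a diagram as follows, with a cartesian square and $j's=1_T=kr$.
\[
\begin{CD}
T @>s>> T' @>j'>> T\\ @. @Vr'VV @VVrV\\ @. U @>j>> V @>k>> T
\end{CD}
\]
Then these two composites are equal:
\begin{gather*}
s^\times r'^{\times}j^\bo k^\bo\xto{\beta^{-1}}s^\times j'^{\bo}r^\times k^\bo
\xto{\phi_{s,j'}}r^\times k^\bo\xto{\phi_{r,k}}\one,\\
s^\times r'^{\times}j^\bo k^\bo\simeq(r's)^\times(kj)^\bo\xto{\phi_{r's,kj}}\one .
\end{gather*}

\subsection{The output}
Let $\sQ$ be the subcategory of $\sC$ generated by $\sP$ and $\sO$.

\begin{defi}\label{def:cover}
A \emph{cover} is a pseudofunctor $(-)^\#$ on $\sQ$ together with morphisms
$\mu^\times\colon(-)^\#|_\sP\to(-)^\times$ and
$\mu^\bo\colon(-)^\#|_\sO\to(-)^\bo$ satisfying three conditions.
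\begin{enumerate}
\item[(a)] The two morphisms have the same functors $S_X\colon X^\#\to\cD_X$.
\item[(b)] For each square \eqref{eq:sq}, the map
$\beta_\fs\circ\mu^\times_p\circ\mu^\bo_j\colon
S_Uj^\#p^\#\to q^\times i^\bo S_Y$
is the comparison $S_Uj^\#p^\#\simeq S_Uq^\#i^\#$ followed by
$\mu^\bo_i\circ\mu^\times_q$.
\item[(c)] If $is=1_X$, the map
$\phi_{s,i}\circ\mu^\bo_i\circ\mu^\times_s\colon S_Xs^\#i^\#\to S_X$ is the
comparison.
\end{enumerate}
The cover is \emph{perfect} if $\mu^\times$ and $\mu^\bo$ are isomorphisms. A
\emph{morphism of covers} is a morphism of pseudofunctors on $\sQ$ that commutes
with the morphisms to $(-)^\times$ and to $(-)^\bo$.
\end{defi}

\begin{thm}[{Nayak \cite[Theorem 2.2.4]{Na}}]\label{thm:main}
Assume \textup{[A]--[D]}.
\begin{enumerate}
\item A perfect cover exists.
\item Every perfect cover is a final object of the category of covers. In
particular, there is a unique isomorphism between any two perfect covers.
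\end{enumerate}
\end{thm}

The proof is completed in \S\ref{sec:pfmain}.

\subsection{Flat base change}
The same method gives the companion result, whose additional input is as follows.

\medskip\noindent\textbf{[E1]} We have a subcategory $\sF\subset\sC$ that
contains the isomorphisms and is stable under base change along maps in $\sP$ or
$\sO$.

\medskip\noindent\textbf{[E2]} We have a pseudofunctor $(-)^\flat$ on $\sF$ with
$X^\flat=\cD_X$.

\medskip\noindent\textbf{[E3]} Each cartesian square
\begin{equation}\label{eq:flat}
\begin{CD}
W @>u'>> X\\ @Vf'VV @VVfV\\ Z @>u>> Y
\end{CD}
\qquad\qquad(u\in\sF)
\end{equation}
carries an isomorphism
$\zeta^\times\colon u'^{\flat}f^\times\to f'^{\times}u^\flat$ if $f\in\sP$, and
an isomorphism $\zeta^\bo\colon u'^{\flat}f^\bo\to f'^{\bo}u^\flat$ if $f\in\sO$.
Each of the two families is horizontally and vertically transitive. Moreover:
\begin{enumerate}
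\item[(a)] Take a cartesian cube obtained from \eqref{eq:sq} by base change along
an $\sF$-map $u$ into $Y$. Denote the new face by bars and the new map into $U$
by $u'$. Then
$\zeta^\bo\circ\zeta^\times\circ\beta_\fs
=\beta_{\bar\fs}\circ\zeta^\times\circ\zeta^\bo$ as maps
$u'^{\flat}j^\bo p^\times\to\bar q^\times\bar\imath^\bo u^\flat$.
\item[(b)] If $h\in\sF$ in \eqref{eq:D1}, then
$\phi_{s',i'}\circ\zeta^\bo\circ\zeta^\times=\phi_{s,i}$ as maps
$h^\flat s^\times i^\bo\to h^\flat$.
\end{enumerate}

\begin{thm}[{Nayak \cite[Theorem 2.3.2]{Na}}]\label{thm:flat}
Assume \textup{[A]--[D]} and \textup{[E1]--[E3]}. Let $(-)^!$ be a perfect cover,
and identify $X^!$ with $\cD_X$ through $S_X$. There is a unique family of
isomorphisms $\zeta^!\colon u'^{\flat}f^!\to f'^{!}u^\flat$, indexed by the
squares \eqref{eq:flat} with $f\in\sQ$, that is horizontally and vertically
transitive and corresponds to $\zeta^\times$ under $\mu^\times$ and to
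$\zeta^\bo$ under $\mu^\bo$. The isomorphism between two perfect covers respects
these families.
\end{thm}

The proof is in \S\ref{sec:pfflat}.

\section{Proofs I (words and moves)}\label{sec:I}

\subsection{The coherence theorem}
A \emph{letter} is a map $a$ together with a label, $\sP$ or $\sO$, naming a
subcategory that contains it. We put $a^\bx=a^\times$ or $a^\bx=a^\bo$ according
to the label. A \emph{word} $\sigma=(a_1,\dots,a_n)$ is a string of letters
\[
X_0\xto{a_1}X_1\xto{a_2}\cdots\xto{a_n}X_n,\qquad n\ge0 .
\]
It has a composite $|\sigma|=a_n\cdots a_1$ and a functor
$\sigma^\bx=a_1^\bx\cdots a_n^\bx$. For the empty word $\varnothing$ at an
object, both are identities. Concatenation is written $\sigma\star\tau$.

There are four kinds of \emph{elementary move} $\rho\to\rho'$, and each comes
with an isomorphism $\rho^\bx\to\rho'^{\bx}$.
\[
\begin{array}{llll}
\text{(M1)}&(a,b)\to(ba)&\text{all labels equal,}&C^\times\text{ or }C^\bo;\\
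\text{(M2)}&(1_X)\to\varnothing&\text{either label,}&\text{the identity};\\
\text{(M3)}&(j,p)\to(q,i)&\text{for a square \eqref{eq:sq},}&\beta_\fs;\\
\text{(M4)}&(s,i)\to\varnothing&\text{when }is=1,&\phi_{s,i}.
\end{array}
\]
A \emph{move} applies an elementary move, or its reverse, to a segment of a word.
It does not change the composite. A \emph{chain} $c$ from $\sigma$ to $\tau$ is a
finite sequence of moves leading from $\sigma$ to $\tau$. It induces an
isomorphism $[c]\colon\sigma^\bx\to\tau^\bx$, and we call any isomorphism of this
form \emph{admissible from $\sigma$ to $\tau$}. Admissible isomorphisms are
closed under composition, inversion, and concatenation with a word on either
side. They include the comparisons of $(-)^\times$ and $(-)^\bo$.

\begin{thm}[Coherence]\label{thm:coh}
Let $f\in\sQ$. For any words $\sigma,\tau$ with composite $f$, there is exactly
one admissible isomorphism $\Psi_{\tau,\sigma}$ from $\sigma$ to $\tau$.
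\end{thm}

We prove this in \S\ref{sec:II}, after a lemma on base change.

\subsection{Base change of moves}\label{sec:bc}
Fix a letter $u\colon Z\to Y$. For every object $V$ over $Y$, choose once and for
all a fibered product $\bar V=V\times_YZ$, with projection
$u_V\colon\bar V\to V$ labeled like $u$. For $Y$ itself take $\bar Y=Z$, with
projections $u$ and $1_Z$. We obtain a functor $V\mapsto\bar V$ on objects over
$Y$, and it preserves cartesian squares.

Let $\sigma$ be a word from $V$ to $W$, where $W$ is an object over $Y$. All its
vertices are then objects over $Y$, so it has a base change $\bar\sigma$ with the
same labels. Since the base change of a move is a move, a chain $c$ from $\sigma$
to $\tau$ gives a chain $\bar c$ from $\bar\sigma$ to $\bar\tau$.

For a letter $a\colon V\to W$ over $Y$, define
\[
e_a\colon\bar a^\bx u_W^\bx\longrightarrow u_V^\bx a^\bx
\]
as follows. It is the comparison if $a$ and $u$ have the same label. It is
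$\beta$ if $a$ has label $\sO$ and $u$ has label $\sP$, and it is $\beta^{-1}$ in
the remaining case. For a word $\sigma=(a_1,\dots,a_n)$ from $V$ to $W$, put
\[
e_\sigma=e_{a_1}\circ\dots\circ e_{a_n}\colon
\bar\sigma^\bx u_W^\bx\longrightarrow u_V^\bx\sigma^\bx .
\]
This is admissible from $\bar\sigma\star u_W$ to $u_V\star\sigma$.

\begin{lem}\label{lem:bc}
For every chain $c$ from $\sigma$ to $\tau$ over $Y$, we have
$e_\tau\circ[\bar c]=[c]\circ e_\sigma$.
\end{lem}

\begin{proof}
By interchange we may assume that $c$ is a single elementary move.

For (M1), if the letters have the same label as $u$, both sides are comparisons.
Otherwise the equation is [C](i) or [C](ii). Applied to $(1,1)\to(1)$, this case
shows that the automorphism $e_1$ is idempotent. Hence it is the identity, which
settles (M2). For (M4), the equation is [D](i)(a) or [D](i)(b), according to the
label of $u$.

For (M3), take a square \eqref{eq:sq} over $Y$, and call its lower right corner
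$W$. We must show that the following diagram commutes.
\[
\begin{CD}
\bar\jmath^\bo\bar p^\times u_W^\bx @>e_p>> \bar\jmath^\bo u_X^\bx p^\times
 @>e_j>> u_U^\bx j^\bo p^\times\\
@V\beta_{\bar\fs}VV @. @VV\beta_\fs V\\
\bar q^\times\bar\imath^\bo u_W^\bx @>e_i>> \bar q^\times u_V^\bx i^\bo
 @>e_q>> u_U^\bx q^\times i^\bo
\end{CD}
\]
If $u$ has label $\sP$, then $e_p$ and $e_q$ are comparisons. By [C](ii), both
$\beta_\fs\circ e_j$ and $e_i\circ\beta_{\bar\fs}$ are, up to comparisons, the
$\beta$ of the square with top $\bar\jmath$, bottom $i$, and sides
$qu_U=u_V\bar q$ and $pu_X=u_W\bar p$. If $u$ has label $\sO$, then $e_i$ and
$e_j$ are comparisons. By [C](i), both $\beta_{\bar\fs}\circ e_p^{-1}$ and
$e_q^{-1}\circ\beta_\fs$ are, up to comparisons, the $\beta$ of the square with
sides $\bar q$ and $p$, top $u_X\bar\jmath=ju_U$, and bottom
$u_W\bar\imath=iu_V$. In either case the diagram commutes.
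\end{proof}

\section{Proofs II (coherence)}\label{sec:II}

\subsection{Absorbing an $\sO$-map}\label{sec:abs}
Let $T\xto{t}V\xto{i}Y$ be maps such that $i\in\sO$ and $r=it$ lies in $\sP$.
Then $t\in\sP$ by [A]. A \emph{frame} for $(t,i)$ is a cartesian square $\fr$ on
$r$ and $i$:
\[
\begin{CD}
T @>s>> T' @>i'>> T\\ @. @Vr'VV @VVrV\\ @. V @>i>> Y.
\end{CD}
\]
Its \emph{section} $s$ is defined by $i's=1_T$ and $r's=t$, and lies in $\sP$ by
[A]. A frame gives an admissible isomorphism from $(t,i)$ to $(r)$, namely
\[
\theta^\fr_{t,i}\colon\quad t^\times i^\bo\simeq s^\times r'^{\times}i^\bo
\xto{\beta_\fr^{-1}}s^\times i'^{\bo}r^\times\xto{\phi_{s,i'}}r^\times .
\]

\begin{lem}\label{lem:abs}
The isomorphism $\theta_{t,i}=\theta^\fr_{t,i}$ does not depend on the frame. It
has the following properties.
\begin{enumerate}
\item If $is=1_X$ and $t\colon T\to X$ lies in $\sP$, then
$\theta_{st,i}\circ C^\times_{t,s}=\phi_{s,i}$ as maps
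$t^\times s^\times i^\bo\to t^\times$. In particular $\theta_{s,i}=\phi_{s,i}$.
\item For a square $\fs$ as in \eqref{eq:sq} and $t\colon T\to U$ with
$jt\in\sP$, we have
\[
C^\times_{jt,p}\circ\theta_{t,j}=\theta_{qt,i}\circ C^\times_{t,q}\circ\beta_\fs
\colon\quad t^\times j^\bo p^\times\longrightarrow(pjt)^\times .
\]
\item For $T\xto{t}U\xto{j}V\xto{k}W$ with $kjt\in\sP$, we have
$\theta_{t,kj}\circ C^\bo_{j,k}=\theta_{jt,k}\circ\theta_{t,j}$.
\item $\theta_{t,1}$ is the identity.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Any frame for $(st,i)$, together with its section, forms a diagram
\eqref{eq:D1} with $h=t$. (The left square is cartesian because the right square
and the outer rectangle are.) So (i), for any frame, is [D](i)(a).

(ii) Let $\fr$ be any frame for $(t,j)$, with maps $r=jt$, $r'$, $j'$ and section
$s$. Placing $\fr$ on top of $\fs$ gives a frame $\fc$ for $(qt,i)$ with the same
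section. We prove (ii) for the frames $\fr$ and $\fc$. Precompose both sides with
the isomorphism
\[
s^\times j'^{\bo}r^\times p^\times\xto{\beta_\fr}
s^\times r'^{\times}j^\bo p^\times\simeq t^\times j^\bo p^\times .
\]
The left side becomes $C^\times_{r,p}\circ\phi_{s,j'}$ by the definition of
$\theta^\fr$. The right side becomes $\phi_{s,j'}\circ C^\times_{r,p}$ by [C](ii)
and the definition of $\theta^\fc$. These agree by interchange.

\emph{Independence of the frame.} Let $\fs$ and $\fc$ be two frames for $(t,i)$,
and let $s,i',r'$ be the maps belonging to $\fs$. By uniqueness of fibered
products, $\fc$ is obtained by placing on top of $\fs$ a square $\fr$ whose
vertical sides are an isomorphism and $1_T$. This $\fr$ is a frame for $(s,i')$.
The case of (ii) just proved, followed by (i), gives
\[
\theta^\fc_{t,i}\circ C^\times_{s,r'}\circ\beta_\fs
=\theta^\fr_{s,i'}=\phi_{s,i'} .
\]
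This says that $\theta^\fc_{t,i}=\theta^\fs_{t,i}$.

(iii) Put $r=kjt$. If $r=1_T$, then $\theta_{t,kj}=\phi_{t,kj}$ and
$\theta_{jt,k}=\phi_{jt,k}$ by (i). On inserting the definition of
$\theta_{t,j}$, the assertion becomes [D](ii).

For general $r$, form cartesian squares
\[
\begin{CD}
T @>s>> U' @>j'>> V' @>k'>> T\\
@. @Vr_UVV @Vr_VVV @VVrV\\
@. U @>j>> V @>k>> W
\end{CD}
\]
and define $s$ by $k'j's=1_T$ and $r_Us=t$. Let $\xi$ be the isomorphism
\[
s^\times j'^{\bo}k'^{\bo}r^\times\xto{\beta}s^\times j'^{\bo}r_V^\times k^\bo
\xto{\beta}s^\times r_U^\times j^\bo k^\bo\simeq t^\times j^\bo k^\bo .
\]
Then (ii) for the left square, interchange, and (ii) for the right square give
the first equation below. Condition [C](i) and (ii) for the outer rectangle give
the second.
\[
\theta_{jt,k}\circ\theta_{t,j}\circ\xi=\theta_{j's,k'}\circ\theta_{s,j'},
\qquad
\theta_{t,kj}\circ C^\bo_{j,k}\circ\xi=\theta_{s,k'j'}\circ C^\bo_{j',k'} .
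\]
Since $k'j's=1_T$, the right sides are equal by the first case. Now cancel $\xi$.

(iv) By (iii), the automorphism $\theta_{t,1}$ is idempotent.
\end{proof}

\subsection{Coherence over $\sP$}\label{sec:P}

\begin{prop}\label{prop:P}
Theorem \textup{\ref{thm:coh}} holds for $f\in\sP$.
\end{prop}

\begin{proof}
Let $\sigma=(a_1,\dots,a_n)$ be a word and $t$ a map with $|\sigma|t\in\sP$. By
[A] and descending induction on $m$, every $a_m\cdots a_1t$ lies in $\sP$. We can
therefore absorb the letters of $\sigma$ into $t$ from left to right, using
$C^\times$ for the label $\sP$ and $\theta$ for the label $\sO$. The result is an
admissible isomorphism
\[
\theta_{t,\sigma}\colon t^\times\sigma^\bx\longrightarrow(|\sigma|t)^\times,
\qquad\text{with}\qquad
\theta_{t,\sigma\star\tau}=\theta_{|\sigma|t,\tau}\circ\theta_{t,\sigma}.
\]
We claim that $\theta_{t,\tau}\circ[c]=\theta_{t,\sigma}$ for every chain $c$
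from $\sigma$ to $\tau$. By the displayed rule and interchange, it is enough to
treat an elementary move. For (M1) and (M2) with label $\sP$, the claim is the
associativity and normalization of $(-)^\times$. For (M1) and (M2) with label
$\sO$, it is Lemma \ref{lem:abs}(iii) and (iv). For (M3) it is Lemma
\ref{lem:abs}(ii), and for (M4) it is Lemma \ref{lem:abs}(i).

Now let $\sigma,\tau$ have composite $f\in\sP$, and take $t=1$. By (M2),
$\theta_{1,\tau}^{-1}\circ\theta_{1,\sigma}$ is admissible from $\sigma$ to
$\tau$. By the claim, it equals $[c]$ for every chain $c$ from $\sigma$ to
$\tau$.
\end{proof}

\subsection{Proof of the coherence theorem}\label{sec:ind}
We use induction on the least length $n$ of a word with composite
$f\colon X\to Y$. If $n=0$, then $f$ is an identity and Proposition \ref{prop:P}
applies. Otherwise $f=ug$, where $u\colon Z\to Y$ is a letter and the theorem is
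known for $g\colon X\to Z$.

Apply \S\ref{sec:bc} to $u$, viewing $X$ over $Y$ through $f$. Let
$\gamma\colon X\to\bar X=X\times_YZ$ be the graph of $g$, so that $u_X\gamma=1_X$
and $\bar f\gamma=g$. By [A] we may give $\gamma$ the label $\sP$. Let
$\eta\colon\gamma^\times u_X^\bx\to\one$ be $C^\times_{\gamma,u_X}$ or
$\phi_{\gamma,u_X}$, according to the label of $u$.

For each word $\sigma$ with composite $f$, the word
$\sigma^\circ=\gamma\star\bar\sigma$ has composite $g$, and
\[
\kappa_\sigma\colon\quad\gamma^\times\bar\sigma^\bx u^\bx\xto{e_\sigma}
\gamma^\times u_X^\bx\sigma^\bx\xto{\eta}\sigma^\bx
\]
is admissible from $\sigma^\circ\star u$ to $\sigma$. If $\tau$ also has
composite $f$, the induction hypothesis provides
$\Psi_{\tau^\circ,\sigma^\circ}$. Hence
\begin{equation}\label{eq:psi}
\kappa_\tau\circ\Psi_{\tau^\circ,\sigma^\circ}\circ\kappa_\sigma^{-1}
\end{equation}
is admissible from $\sigma$ to $\tau$. This proves existence.

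Let $c$ be any chain from $\sigma$ to $\tau$. By Lemma \ref{lem:bc} and
interchange, $[c]\circ\kappa_\sigma=\kappa_\tau\circ[\gamma\star\bar c]$. Here
$\gamma\star\bar c$ is a chain from $\sigma^\circ$ to $\tau^\circ$, so by the
induction hypothesis it induces $\Psi_{\tau^\circ,\sigma^\circ}$. Thus $[c]$
equals \eqref{eq:psi}. This proves uniqueness. \qed

\section{Proofs III (the output)}\label{sec:III}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
(i) For each $f\in\sQ$ choose a word $\omega_f$ with composite $f$, taking the
empty word when $f$ is an identity. Put
\[
X^!=\cD_X,\qquad f^!=\omega_f^\bx,\qquad
C^!_{f,g}=\Psi_{\omega_{gf},\,\omega_f\star\omega_g}.
\]
Define $\mu^\times$ and $\mu^\bo$ by taking each $S_X$ to be the identity and, for
a letter $a$, taking the map $a^!\to a^\bx$ to be $\Psi_{(a),\omega_a}$. We need
the pseudofunctor axioms for $(-)^!$, the morphism axioms for $\mu^\times$ and
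$\mu^\bo$, and conditions (b) and (c) of Definition \ref{def:cover}. Each of
these equates two admissible isomorphisms between the same pair of words, so it
holds by Theorem \ref{thm:coh}. We have constructed a perfect cover $\eC$.

(ii) Let $\eC'=((-)^\#,\mu^\times,\mu^\bo)$ now be any cover, with functors
$S_X$. For a word $\sigma=(a_1,\dots,a_n)$ with composite $f\colon X\to Y$, define
\[
\mu_\sigma\colon\quad S_Xf^\#\simeq S_Xa_1^\#\cdots a_n^\#
\longrightarrow\sigma^\bx S_Y
\]
by applying $\mu^\times$ or $\mu^\bo$ to each letter in turn. Then
\begin{equation}\label{eq:mu}
\mu_{\sigma\star\tau}\circ C^\#_{|\sigma|,|\tau|}=\mu_\tau\circ\mu_\sigma,
\qquad\text{and}\qquad
\mu_\tau=\Psi_{\tau,\sigma}\circ\mu_\sigma\ \text{ if }|\sigma|=|\tau|.
\end{equation}
The first equation is immediate from the definition. By the first equation and
interchange, it suffices to check the second for an elementary move. For (M1) and
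(M2) it says that $\mu^\times$ and $\mu^\bo$ are morphisms of pseudofunctors. For
(M3) and (M4) it is Definition \ref{def:cover}(b) and (c).

By \eqref{eq:mu}, the functors $S_X$ and the maps
$\epsilon_f=\mu_{\omega_f}\colon S_Xf^\#\to f^!S_Y$ form a morphism of covers
$\epsilon\colon\eC'\to\eC$. Any such morphism must have the functors $S_X$,
because the functors of $\eC$ are identities. Its value on a letter $a$ must be
$\Psi_{(a),\omega_a}^{-1}\circ\mu_{(a)}$, and its values on letters determine its
values on composites. Thus $\epsilon$ is unique, and $\eC$ is final.

If $\eC'$ is perfect, all $S_X$ and all $\mu_\sigma$ are isomorphisms. Then
$\epsilon$ is an isomorphism of covers, so $\eC'$ is final as well. \qed

\begin{rem}
The functors and isomorphisms of $\eC$ are composites of those in the input data
and of inverses of these isomorphisms. So if the input data are triangulated, as
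in \cite[Remark 2.2.5]{Na}, then so is $\eC$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:flat}}\label{sec:pfflat}
Let $\widehat{\sC}$ be the category whose objects are the $\sF$-maps and whose
morphisms $u'\to u$ are the cartesian squares \eqref{eq:flat}. Such a square is
in $\widehat{\sP}$ (resp.\ $\widehat{\sO}$) if $f$ is in $\sP$ (resp.\ $\sO$).
These categories satisfy [A]. Indeed, the required fibered products are formed
separately on sources and on targets, the map between the two results lies in
$\sF$ by [E1], and the other conditions are inherited from $\sC$.

We call a word $L$ in $\widehat{\sC}$ a \emph{ladder}. It is a vertical stack of
squares, with a word $\sigma$ of $\sC$ on its right side and a word $\sigma'$ on
its left. Every square \eqref{eq:flat} with $f\in\sQ$ is the composite of a
ladder, whose right side may be any nonempty word with composite $f$: pull back
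$u$ one letter at a time, using $W$ at the last step. Any two ladders with the
same composite are joined by a chain. This is Theorem \ref{thm:coh} for
$\widehat{\sC}$, with every category $\cD$ taken to be the terminal category.

The isomorphisms of [E3] compose along a ladder $L$ to give
$\zeta_L\colon u'^{\flat}\sigma^\bx\to\sigma'^{\bx}u^\flat$. A chain from $L$ to
$L_1$ induces chains $c$ and $c'$ on the right and left sides, and we have
\[
\zeta_{L_1}\circ[c]=[c']\circ\zeta_L .
\]
As before, it suffices to check this for elementary moves. It is vertical
transitivity for (M1), follows by idempotence for (M2), and is [E3](a) and (b)
for (M3) and (M4).

By Theorem \ref{thm:main}(ii), we may assume that the given cover is the cover
$\eC$ of \S\ref{sec:pfmain}. The last equation and Theorem \ref{thm:coh} show
that
\[
\zeta^!\colon\quad u'^{\flat}f^!\xto{\Psi}u'^{\flat}\sigma^\bx\xto{\zeta_L}
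\sigma'^{\bx}u^\flat\xto{\Psi}f'^{!}u^\flat
\]
depends only on the composite square of $L$. Stacking two ladders gives vertical
transitivity. Placing two ladders side by side, and using the horizontal
transitivity in [E3] for each letter, gives horizontal transitivity. Ladders of
length one give the agreement with $\zeta^\times$ and $\zeta^\bo$.

Since every square is the composite of a ladder, this agreement and vertical
transitivity determine $\zeta^!$. The last assertion of the theorem follows from
this uniqueness. \qed

\section{Comparison with Nayak's construction}\label{sec:comp}

The isomorphism $\Psi$ of \cite[\S4.1]{Na} is composed of comparisons,
base-change isomorphisms and fundamental isomorphisms. It is therefore admissible,
and equals our $\Psi$ whatever fibered products are used to define it. For the
same reason, Theorem \ref{thm:coh} contains the independence of the staircase
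\cite[\S3.5]{Na}, the cocycle condition \cite[Theorem 4.2.1]{Na}, the recovery of
the input isomorphisms \cite[\S5.1--\S5.2]{Na}, and linearity
\cite[Theorem 5.3.1]{Na}. Each of them asserts that two admissible isomorphisms
between the same words are equal.

The variant theorem \cite[\S2.4]{Na} and the construction of $(-)^!$ on
noetherian formal schemes \cite[\S7.1]{Na} are obtained there by checking the
input conditions and applying Theorems \ref{thm:main} and \ref{thm:flat}. Those
checks are unaffected by the present proof.

\end{document}
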